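\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for Approximate Map Matching\\ under Realistic Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polygonal curve with $n$ vertices and let $G=(V,E)$ be a geometric graph in $\mathbb{R}^d$. Deryckere, Gudmundsson, van Renssen and Wong (2026) showed how to $(1+\eps)$-approximate the smallest Fr\'echet distance between $P$ and a walk in $G$. Their algorithms take $\tilde O(cn+c^2|E|)$ time if $P$ is $c$-packed, and $\tilde O(\lambda^2((n|V|)^{1-1/d}+n+|V|))$ expected time if $P$ and $G$ are $\lambda$-low-dense. We derive both results from one elementary algorithm and one reduction from approximation to decision. The same proof improves the bounds to $\tilde O(n+c|E|)$ and $\tilde O(\lambda^{2/d}(n|E|)^{1-1/d}+\lambda(n+|E|))$. The first of these answers their question of whether the dependence on $c$ can be made linear.
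\end{abstract}

\section{Introduction}
A recorded vehicle trajectory rarely lies exactly on the roads that were driven. Map matching recovers the route by searching the road network for the walk that most resembles the recording. We measure resemblance by the Fr\'echet distance $d_F$.

\begin{problem}[Map Matching]\label{prob:opt}
The input is a curve $P$ with $n$ vertices, a connected graph $G=(V,E)$ with $m$ straight edges, and $0<\eps<1$. Let $r^*=\min_\pi d_F(P,\pi)$, taken over the walks $\pi$ in $G$. Compute a value in $[r^*,(1+\eps)r^*]$.
\end{problem}

A walk starts and ends at vertices and uses whole edges. It may repeat vertices and edges, and it may consist of a single vertex. We call an algorithm for the next problem a \emph{decider}.

\begin{problem}[Map Matching -- Decision Version]
Given in addition $\delta>0$, answer YES if $r^*\le\delta$ and NO if $r^*>(1+\eps)\delta$. In between, either answer is allowed.
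\end{problem}

Alt, Efrat, Rote and Wenk~\cite{AERW} compute $r^*$ exactly in the plane in $\tilde O(nm)$ time. Faster algorithms are known for realistic inputs. A $c$-packed curve has little length in any ball, and a $\lambda$-low-dense curve or graph has few long edges near any ball (Section~\ref{sec:model}). Driemel, Har-Peled and Wenk~\cite{DHW} used these models to compare two curves. Chen, Driemel, Guibas, Nguyen and Wenk~\cite{CDGNW} solved Problem~\ref{prob:opt} in near-linear time when $P$ is $c$-packed and $G$ is $\lambda$-low-dense. Deryckere, Gudmundsson, van Renssen and Wong~\cite{DGRW} recently showed that one can either drop the assumption on $G$ or weaken the assumption on $P$ to low density. See Table~\ref{tab}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Graph $G$ & Curve $P$ & Running time & Reference\\ \hline\hline
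$\lambda$-low-dense & $c$-packed & $\tilde O(\lambda n+cm)$ & \cite{CDGNW}\\ \hline
any & $c$-packed & $\tilde O(cn+c^2m)$ & \cite{DGRW}\\ \hline
$\lambda$-low-dense & $\lambda$-low-dense & $\tilde O(\lambda^2((n|V|)^{1-1/d}+n+|V|))$ expected & \cite{DGRW}\\ \hline
$\lambda$-low-dense & $\lambda$-low-dense & $\tilde O(\lambda^{2/d}(n+m)^{2-2/d})$ & \cite{CHUR}\\ \hline\hline
any & $c$-packed & $\tilde O(n+cm)$ & Theorem~\ref{thm:main}\\ \hline
$\lambda$-low-dense & $\lambda$-low-dense & $\tilde O(\lambda^{2/d}(nm)^{1-1/d}+\lambda(n+m))$ expected & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Bounds for Problem~\ref{prob:opt} with $\eps$ and $d$ fixed, up to polylogarithmic factors.}
\label{tab}
\end{table}

The proof in~\cite{DGRW} has three largely separate parts. The $c$-packed decider combines a compressed quadtree, a data structure for Fr\'echet queries, and a constrained search in an auxiliary graph with three kinds of arcs. The low-density decider builds a net in the graph metric, prunes the clustered graph in two steps, and calls the decider of~\cite{CDGNW}. The final search uses a well-separated pair decomposition, a further simplification, and a separate treatment of critical values for each input model. Our aim is to reach the same theorem with much less machinery.

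\subsection{Contributions}
We give a complete proof of the following results.
\begin{enumerate}[(1)]
\item If $P$ is $c$-packed, there is a decider with running time $O((n/\eps^{2d}+cm/\eps)\log n)$ (Theorem~\ref{thm:packed}).
\item If $P$ and $G$ are $\lambda$-low-dense, there is a decider with expected running time $O(\lambda^{2/d}(nm)^{1-1/d}/\eps^2+\lambda(n+m)/\eps)$ (Theorem~\ref{thm:dense}).
\item For every curve and graph, Problem~\ref{prob:opt} reduces to logarithmically many calls to any decider (Lemma~\ref{lem:search}).
\end{enumerate}
Together they give Theorem~\ref{thm:main}, which implies the approximation theorem of~\cite{DGRW}. The deciders are also within the explicit bounds of~\cite{DGRW}, including the dependence on $\eps$. The only outside result that we invoke is selection in a sorted matrix.

\subsection{Closest Related Work}
Conradi, van der Hoog, Uldahl and Rotenberg~\cite[Appendix~G]{CHUR} treat the low-density case independently of~\cite{DGRW}. The dependence $\lambda^{2/d}$ is due to them, as is a matching conditional lower bound. Their stated bound is in terms of $n+m$, so for $d\ge3$ it does not give the bound of~\cite{DGRW} when the two inputs differ greatly in size. Their map matching result does not cover arbitrary graphs.

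\subsection{Other Related Work}
Several of our ingredients are borrowed. The sweep in Section~\ref{sec:sweep} is that of Alt et al.~\cite{AERW}, restricted to reachable cells as in~\cite{CDGNW}, with time discretised in the spirit of~\cite{DGRW}. Lemma~\ref{lem:advance} is a fixed-radius version of the data structure of Driemel and Har-Peled~\cite{DH}. Gudmundsson, Mai and Wong~\cite{GMW} used that structure to compare a $c$-packed curve with an arbitrary curve, and~\cite{DGRW} carried the idea over to graphs. A simpler algorithm for two curves appears in~\cite{CHHO}, but it needs both inputs to be matched in full.

The counting in Section~\ref{sec:dense} follows the pattern of~\cite{DHW}, and randomly shifted grids were applied to curves by Driemel and Silvestri~\cite{DS}. For two curves, black-box reductions from approximation to decision were given by Colombe and Fox~\cite{CF} and by Huang, Wang and Zhang~\cite[Appendix~A]{HWZ}. We take the equal-speed traversal in Section~\ref{sec:approx} from the latter.

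\section{Technical overview}
Both deciders contract some short edges and then sweep along $P$, recording the earliest reachable point on each edge of $G$. The sweep only pays for pairs of edges, one from each input, that are close to each other.

\subsection{Map Matching with $c$-packedness}
After contraction, $O(c/\eps)$ edges of $P$ pass near any vertex of $G$. Many more may pass near the middle of a long edge of $G$, but there the walk has no choice to make. We skip such a stretch with $O(\log n)$ table lookups. No range searching is needed, because the sweep only explores what it can reach.

\subsection{Map Matching with $\lambda$-Low Density}
We contract every edge that lies inside one cell of a randomly shifted grid. The probability that an edge survives is then at most proportional to its length. Hence we never need to understand the density of the contracted graph. It suffices to add up edge lengths in the original input.

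\subsection{From Deciders to Approximation Algorithms}
Two points that move at equal speed drift apart by the distance travelled times the difference of their directions. We deduce that, up to a polynomial factor, $r^*$ is a distance between two vertices times a distance between two direction vectors. Approximations to all such products form a sorted matrix, which we search with the decider.

\section{Preliminaries}
\subsection{Input Model}\label{sec:model}
We work on the real RAM with the floor function. The dimension $d\ge2$ is a constant; an input on a line can be placed in the plane. Both inputs have at least one edge, and all input edges have positive length. We write $|e|$ for the length of an edge and $B(p,\rho)$ for a closed Euclidean ball.

\begin{definition}
A curve is \emph{$c$-packed} if its length inside each ball $B(p,\rho)$ is at most $c\rho$. A curve or graph is \emph{$\lambda$-low-dense} if each ball $B(p,\rho)$ meets at most $\lambda$ of its edges of length at least $\rho$.
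\end{definition}

A very small ball around a vertex shows that $c,\lambda\ge1$. It also shows that a $\lambda$-low-dense graph has degree at most $\lambda$, and therefore $m\le\lambda|V|$.

\subsection{The Fr\'echet distance}
A \emph{matching} of two curves is a simultaneous continuous traversal of both, from start to end, that never moves backwards. Its cost is the largest distance between two matched points. The Fr\'echet distance is the least cost of a matching, and it satisfies the triangle inequality. The following observation is immediate from the convexity of the norm.

\begin{observation}\label{obs:convex}
For possibly degenerate segments $pq$ and $xy$, the linear matching has cost $\max\{\|p-x\|,\|q-y\|\}$.
\end{observation}

We parameterise $P$ by arc length and call the parameter \emph{time}. The vertices are $p_i=P(t_i)$ with $0=t_1\le\dots\le t_n$, the edges are $f_i=p_ip_{i+1}$, and $P[s,t]$ denotes a subcurve. Each edge of $G$ is used in both orientations. For points $x,y$ on an oriented edge, $x\preceq y$ means that $x$ comes no later than $y$.

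\subsection{Simplification}
Colour the vertices of $G$ so that each colour class has diameter at most $\mu$. An edge \emph{survives} if its endpoints have different colours. Contract each connected component formed by the other edges to one of its vertices, and draw the surviving edges straight. Parallel edges and edges of length zero are kept. We call the result $G'$ a \emph{$\mu$-contraction} of $G$. It is computed in linear time, and each endpoint of a surviving edge $e$ is within $\mu$ of the corresponding endpoint of its image $e'$.

A $\mu$-contraction $P'$ of $P$ is defined by viewing $P$ as a path graph. If no edge survives, we regard $P'$ as one edge of length zero.

\begin{lemma}\label{lem:contract}
Replacing $P$ and $G$ by $\mu$-contractions changes $r^*$ by at most $2\mu$.
\end{lemma}
\begin{proof}
A walk in $G$ alternates between surviving edges and subwalks inside components. Match each surviving edge linearly to its image, and each subwalk to the vertex that replaces its component. This gives a walk in $G'$ within Fr\'echet distance $\mu$. Every walk in $G'$ arises in this way, because the components are connected. The same matching gives $d_F(P,P')\le\mu$, and the triangle inequality finishes the proof.
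\end{proof}

\subsection{The Sweep}\label{sec:sweep}
The sweep takes a curve $P$, a graph $G$ and parameters $0<\mu\le r$. Edges of length zero are allowed here. It first attaches a loop of length zero to every vertex, so that every walk may be assumed to have an edge.

There is one \emph{round} for each edge $f_i$ of $P$. Round $i$ receives a list $T_i$ of \emph{tokens} $(e,x)$, where $e$ is an oriented edge and $x\in e\cap B(p_i,r)$. The list $T_1$ is empty. The round computes a \emph{label} $\tau(v)$ for some vertices $v$, and all labels are $\infty$ when it begins. A token records that the walk can be at $x$ at time $t_i$. A label records that it can be at $v$ at time $\tau(v)$.

The times $t\in[t_i,t_{i+1}]$ with $P(t)\in B(v,r)$ form an interval. Rounding its left end down to $t_i+\mu\mathbb{Z}$ gives the \emph{window} of $v$, which is empty if the interval is. Labels are set by the following procedure.

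\begin{quote}
$\textsc{Visit}(v,t)$: Let $t'$ be the first time in the window of $v$ with $t'\ge t$. If $t'$ exists and $t'<\tau(v)$, set $\tau(v)=t'$ and call $\textsc{Visit}(u,t')$ for each neighbour $u$ of $v$.
\end{quote}
Round $i$ has three steps.
\begin{enumerate}
\item On each oriented edge, keep only the $\preceq$-first token of $T_i$.
\item Call $\textsc{Visit}(v,t_i)$ for the head $v$ of every edge with a token. In round $1$, call it for every vertex $v\in B(p_1,r)$.
\item Call an oriented edge \emph{active} if it has a token or its tail has a finite label. If $i<n-1$, do the following for each active edge $e$. Let $x$ be the tail of $e$ if its label is finite, and the position of the token otherwise. Find the first point $y\succeq x$ of $e$ in $B(p_{i+1},r)$, and if it exists add $(e,y)$ to $T_{i+1}$.
\end{enumerate}
The answer is YES if the last round gives a finite label to a vertex in $B(p_n,r)$, and NO otherwise. Define the \emph{weight} of a curve edge $f$ as $w(f)=1+\min\{|f|,r\}/\mu$.

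\begin{lemma}\label{lem:sweep}
If the sweep answers YES then $r^*\le r+2\mu$, and if $r^*\le r$ then it answers YES. It takes $O(n+m)$ time, plus $O(w(f_i))$ for every edge that is active in round $i$. Each such edge is within distance $r$ of $f_i$.
\end{lemma}
\begin{proof}
\emph{Soundness.} Call $(t,x)$ \emph{reachable} if $P[0,t]$ is within Fr\'echet distance $r+2\mu$ of a walk ending at $x$. For a token $(e,x)$, the last edge of this walk is $e$, traversed only up to $x$. We claim that $(\tau(v),v)$ is reachable for each finite label, and that $(t_i,x)$ is reachable for each $(e,x)\in T_i$.

The starting pairs $(0,v)$ with $v\in B(p_1,r)$ are reachable. Every other pair $(t,x)$ is obtained from an earlier one by moving forward within one edge of $P$ and one oriented edge of $G$, and it satisfies $\|P(t)-x\|\le r+\mu$. Observation~\ref{obs:convex} proves the claim. After a YES, waiting at the accepted vertex until time $t_n$ completes the matching.

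\emph{Completeness.} Fix a matching of cost at most $r$ between $P$ and a walk $v_0,\dots,v_k$ with $k\ge1$. Let $v_h$ be matched at time $s_h$, where $0=s_0\le\dots\le s_k=t_n$. Choose rounds $1=i_0\le\dots\le i_k=n-1$ with $s_h\in[t_{i_h},t_{i_h+1}]$. We show by induction that round $i_h$ ends with $\tau(v_h)\le s_h$. This is clear for $h=0$, and for $h=k$ it gives the answer YES.

For the step, put $e=v_{h-1}v_h$. In round $i_h$ the window of $v_h$ contains $s_h$. So it suffices that this round calls $\textsc{Visit}(v_h,t)$ with some $t\le s_h$. If $i_{h-1}=i_h$, such a call is made when $v_{h-1}$ receives its final label.

Otherwise, for $i_{h-1}<j\le i_h$, let $x_j$ be points of $e$ matched to $p_j$, in order along $e$. For these $j$, call a token $(e,x)$ of $T_j$ \emph{good} if $x\preceq x_j$. Round $i_{h-1}$ creates a good token, since the tail of $e$ has a finite label. A round $j<i_h$ that receives a good token creates another, since $x_j\preceq x_{j+1}$ and $x_{j+1}\in B(p_{j+1},r)$. Hence round $i_h$ receives a token on $e$ and calls $\textsc{Visit}(v_h,t_{i_h})$.

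\emph{Running time.} Every finite label in round $i$ lies in $t_i+\mu\mathbb{Z}$ and in a window of length at most $\min\{|f_i|,3r\}$. So each label decreases $O(w(f_i))$ times, and each decrease scans only active edges. Discarding tokens and resetting labels is paid for when they are created. Finally, an active edge has a token in $B(p_i,r)$ or a tail with a non-empty window, so it is within distance $r$ of $f_i$.
\end{proof}

For the rest of the paper we set
\[
\mu=\eps\delta/6\qquad\text{and}\qquad r=\delta+2\mu .
\]
Then $r/\mu=O(1/\eps)$ and $r+4\mu=(1+\eps)\delta$, so Lemmas~\ref{lem:contract} and~\ref{lem:sweep} give the following.\footnote{The deciders use the connectivity of $G$ only to exclude isolated vertices after contraction. Without it, treat the isolated vertices in $B(p_1,r)$ separately: keep one per grid cell of diameter $\mu$, and test whether the contracted curve stays within $r+\mu$ of it. This adds $O(|V|+n/\eps^d)$ time, which is still within the bounds of~\cite{DGRW}.}

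\begin{corollary}\label{cor:decider}
Running the sweep on any $\mu$-contractions of $P$ and $G$ is a decider.
\end{corollary}

\section{Map Matching with $c$-packedness}\label{sec:packed}
\begin{theorem}\label{thm:packed}
For a $c$-packed curve $P$ and an arbitrary graph $G$, there is a deterministic decider that uses $O((n/\eps^{2d}+cm/\eps)\log n)$ time and $O(n/\eps^{2d}+cm/\eps)$ space.
\end{theorem}

Let $\kappa=1+2\sqrt d$, and call a segment \emph{near} a point $v$ if it meets $B(v,\kappa r)$. We first contract $P$ so that few of its edges are near any point. We then modify the sweep so that an edge of $G$ is active only while the curve is near one of its endpoints.

\subsection{Simplifying the curve}
Give $p_i$ the colour $\lfloor t_i/\mu\rfloor$, and let $P'$ be the resulting $\mu$-contraction. We leave $G$ unchanged, which corresponds to giving each vertex its own colour.

\begin{lemma}\label{lem:near}
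The edges of $P'$ that are near a given point $v$ have total weight $O(c/\eps)$.
\end{lemma}
\begin{proof}
We may assume that some edge survives. Place a \emph{mark} on $P$ at each time $\mu,2\mu,\dots$, and let $f_i$ own the marks in $(t_i,t_{i+1}]$. An edge survives exactly when it owns a mark.

Suppose that the image $f'$ of a surviving edge $f$ is near $v$, and let $\ell=\min\{|f|,r\}$. A piece of $f$ of length $\ell$ lies in $B=B(v,(\kappa+2)r)$. This piece is all of $f$ or has length $r\ge\mu$, so $f$ owns $q\ge\max\{1,\lfloor\ell/\mu\rfloor\}$ marks in $B$. Since $|f'|\le|f|+2\mu$, we have $w(f')\le3+\ell/\mu\le5q$.

It remains to count the marks in $B$. The subcurves of length $\mu$ that end at these marks occupy interior-disjoint time intervals and lie in $B(v,(\kappa+3)r)$. As $P$ is $c$-packed, there are at most $c(\kappa+3)r/\mu=O(c/\eps)$ of them.
\end{proof}

For the rest of this section, $P$, $n$, $p_i$, $t_i$ and $f_i$ refer to the contracted curve.

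\subsection{Moving a token along an edge}
\begin{lemma}\label{lem:advance}
With $O(\eps^{-2d}n\log n)$ preprocessing time and $O(\eps^{-2d}n)$ space, the following query takes $O(\log n)$ time. Its input is an oriented edge $e$, indices $i\le j$, and $x\in e\cap B(p_i,r)$. It either fails or returns a point $y\succeq x$ of $e\cap B(p_j,r)$, with these guarantees.
\begin{enumerate}[(a)]
\item If it returns $y$, then $d_F(P[t_i,t_j],xy)\le r+2\mu$.
\item If $d_F(P[t_i,t_j],x^*y^*)\le r$ for some $x\preceq x^*\preceq y^*$ on $e$, then it returns a point $y\preceq y^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Build a balanced binary tree on the edges of $P$. The subcurve $P[t_i,t_j]$ splits into the subcurves of $O(\log n)$ nodes. Both guarantees are preserved when the output for one subcurve is used as the input for the next. So it suffices to answer in constant time when $P[t_i,t_j]$ is the subcurve of a node.

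\emph{Preprocessing.} Fix a grid with cells of diameter $\mu$. For each node, take all $O(\eps^{-2d})$ pairs of grid points $\tilde x\in B(p_i,r+\mu)$ and $\tilde z\in B(p_j,r+\mu)$. Store in an array the least $\theta\in[0,1]$, if there is one, such that $P[t_i,t_j]$ is within Fr\'echet distance $r+\mu$ of the segment from $\tilde x$ to $\tilde x+\theta(\tilde z-\tilde x)$.

To compute $\theta$, start at $\tilde x$ and, for $k=i+1,\dots,j$, move forward on $\tilde x\tilde z$ as little as possible to be within $r+\mu$ of $p_k$. This yields a matching by Observation~\ref{obs:convex}, and by induction it is never ahead of any matching of cost at most $r+\mu$. Each entry takes $O(j-i)$ time, which gives the stated bounds.

\emph{Query.} Let $z$ be the last point of $e$ in $B(p_j,r)$, and fail unless $z$ exists and $x\preceq z$. Round $x$ and $z$ to grid points $\tilde x$ and $\tilde z$, look up $\theta$, and fail if there is none. Put $y_0=x+\theta(z-x)$. Return the first point $y\succeq y_0$ in $B(p_j,r)$, which exists because $y_0\preceq z$.

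\emph{Correctness.} Corresponding points of $xz$ and $\tilde x\tilde z$ are within distance $\mu$. Hence $d_F(P[t_i,t_j],xy_0)\le r+2\mu$, and matching $y_0y$ to $p_j$ gives~(a).

For~(b), we have $y^*\in B(p_j,r)$, so $z$ exists and $y^*=x+\theta^*(z-x)$ with $\theta^*\in[0,1]$. Matching $xx^*$ to $p_i$ gives $d_F(P[t_i,t_j],xy^*)\le r$. Rounding adds at most $\mu$, so $\theta$ exists and $\theta\le\theta^*$. Thus $y_0\preceq y^*$, and the choice of $y$ gives $y\preceq y^*$.
\end{proof}

\subsection{A $(1+\eps)$-approximate Decider}
For an oriented edge $e=uv$, let $\nu$ be a signed coordinate unit vector that maximises $\langle\nu,v-u\rangle$. The halfspace
\[
H_e=\{z:\langle\nu,v-z\rangle\le r\}
\]
contains $B(v,r)$. If $z\in H_e$ is within distance $r$ of a point $x\in e$, then
\begin{equation}\label{eq:half}
\|v-x\|\le\sqrt d\,\langle\nu,v-x\rangle\le2\sqrt d\,r,\qquad\text{and so}\qquad\|v-z\|\le\kappa r .
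\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:packed}]
Run the sweep with one change. Whenever it is about to add a token $(e,x)$ to a list $T_j$, let the token \emph{jump} as follows.
\begin{quote}
Find the least $j'\ge j$ such that $f_{j'}$ meets $H_e$. Discard the token if there is none, or if $f_{j'}$ is not near the head of $e$. Otherwise query Lemma~\ref{lem:advance} with $e$, $j$, $j'$ and $x$. If the query returns $y$, add $(e,y)$ to $T_{j'}$.
\end{quote}
Store at each tree node the bounding box of its subcurve. Since $H_e$ is axis-parallel, a subcurve meets $H_e$ exactly when its box does. So $j'$ is found by a search in the tree, and a jump takes $O(\log n)$ time.

\emph{Soundness.} By guarantee~(a), a reachable token is still reachable after its jump.

\emph{Completeness.} In the notation of the proof of Lemma~\ref{lem:sweep}, it suffices to show that a good token for $T_j$ jumps to a good token. The point $P(s_h)$ of $f_{i_h}$ lies in $B(v_h,r)\subseteq H_e$, so $j'$ exists and $j'\le i_h$. Moreover, some point of $f_{j'}\cap H_e$ is matched to $e$: take $P(s_h)$ if $j'=i_h$, and any point of the intersection otherwise. By~\eqref{eq:half}, the token is not discarded. Guarantee~(b), with $x^*=x_j$ and $y^*=x_{j'}$, shows that the query returns a good token. Corollary~\ref{cor:decider} therefore holds for the modified sweep.

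\emph{Time and space.} If $e$ is active in round $i$, then $f_i$ is now near the head or the tail of $e$. By Lemma~\ref{lem:near}, the weights $w(f_i)$ of these rounds sum to $O(c/\eps)$. So the sweep spends $O(n+cm/\eps)$ time apart from jumps, and it creates $O(cm/\eps)$ tokens. Adding one jump per token and the preprocessing gives the theorem.
\end{proof}

\section{Map Matching with Low-Density}\label{sec:dense}
\begin{theorem}\label{thm:dense}
For a $\lambda$-low-dense curve $P$ and a $\lambda$-low-dense graph $G$, there is a decider that is always correct and has expected running time
\[
O\Big(\frac{\lambda^{2/d}(nm)^{1-1/d}}{\eps^2}+\frac{\lambda(n+m)}{\eps}\Big).
\]
\end{theorem}

Since $m\le\lambda|V|$, this is at most $O(\lambda^2((n|V|)^{1-1/d}/\eps^2+(n+|V|)/\eps))$.

\subsection{A useful fact}
\begin{lemma}[cf.~\cite{DHW,CHUR}]\label{lem:length}
Consider a $\lambda$-low-dense set of edges and a ball $B$ of radius $\rho$.
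\begin{enumerate}[(a)]
\item For $0<\ell\le\rho$, the ball meets $O(\lambda(\rho/\ell)^d)$ edges of length at least $\ell$.
\item Any $k$ edges of length at most $\rho$ that meet $B$ have total length $O(\rho\lambda^{1/d}k^{1-1/d})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(a), cover $B$ by $O((\rho/\ell)^d)$ balls of radius $\ell$. By~(a), the $j$th longest edge in~(b) has length $O(\rho(\lambda/j)^{1/d})$. Sum this over $j\le k$.
\end{proof}

\subsection{Preprocessing the curve and the graph}
Take a grid of side length $\mu/\sqrt d$ with a uniformly random shift, and colour each vertex of $G$ by its cell. Do the same for $P$ with an independent shift. Let $G'$ and $P'$ be the resulting $\mu$-contractions. In each coordinate, the grid separates the endpoints of an edge $e$ with probability at most $\sqrt d\,|e|/\mu$. Hence
\begin{equation}\label{eq:survive}
\Pr[e\text{ survives}]\le\min\{1,\,d|e|/\mu\}.
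\end{equation}

\subsection{A $(1+\eps)$-approximate Decider}
\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Run the sweep on $P'$ and $G'$, without jumps. It is correct by Corollary~\ref{cor:decider}.

Call a pair $(e,f)$ of original edges, $e$ of $G$ and $f$ of $P$, \emph{close} if their distance is at most $2\delta$. If the images $e'$ and $f'$ are within distance $r$, then $(e,f)$ is close, because $r+2\mu\le2\delta$. Let $W$ be the sum of $w(f')$ over the close pairs in which both edges survive. If $P'$ or $G'$ has no surviving edge, the sweep takes $O(n/\eps+m)$ time. Otherwise, charge each loop to another edge at its vertex. Lemma~\ref{lem:sweep} then bounds the time by $O(n+m+W)$. We bound the expectation of $W$ in two parts.

\emph{Pairs with an edge of length at least $\delta$.} Charge the pair to its shorter edge $g$, and put $\ell=\max\{|g|,\delta\}$. The other edge has length at least $\ell$ and meets the ball of radius $3\ell$ around an endpoint of $g$. By Lemma~\ref{lem:length}(a), each edge is charged $O(\lambda)$ times. Every weight is $O(1/\eps)$, so these pairs contribute $O(\lambda(n+m)/\eps)$.

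\emph{Pairs of edges shorter than $\delta$.} By~\eqref{eq:survive} and independence, the expected contribution of $(e,f)$ is at most
\[
\frac{d|e|}{\mu}\cdot\min\Big\{1,\frac{d|f|}{\mu}\Big\}\cdot\Big(3+\frac{|f|}{\mu}\Big)=O\Big(\frac{|e|\,|f|}{\mu^2}\Big).
\]
Tile space by cubes $C$ of side length $\delta$, and let $B_C$ be the ball of radius $(2+\sqrt d)\delta$ around the centre of $C$. The two edges of a close pair meet a common ball $B_C$. Let $n_C$ and $m_C$ count the edges of $P$ and of $G$ that are shorter than $\delta$ and meet $B_C$. Each such edge meets $O(1)$ of the balls, so $\sum_Cn_C=O(n)$ and $\sum_Cm_C=O(m)$.

By Lemma~\ref{lem:length}(b), the products $|e|\,|f|$ of the pairs meeting $B_C$ sum to $O(\delta^2\lambda^{2/d}(n_Cm_C)^{1-1/d})$. Using $2-2/d\ge1$ and then the Cauchy--Schwarz inequality,
\[
\sum_C(n_Cm_C)^{1-1/d}\le\Big(\sum_C\sqrt{n_Cm_C}\Big)^{2-2/d}=O\big((nm)^{1-1/d}\big).
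\]
As $\delta/\mu=6/\eps$, these pairs contribute $O(\lambda^{2/d}(nm)^{1-1/d}/\eps^2)$ in expectation.
\end{proof}

\section{From a Decider to an Approximation Algorithm}\label{sec:approx}
\begin{theorem}\label{thm:main}
For fixed $\eps$ and $d$, Problem~\ref{prob:opt} can be solved
\begin{enumerate}[(a)]
\item in $\tilde O(n+cm)$ time if $P$ is $c$-packed, and
\item in $\tilde O(\lambda^{2/d}(nm)^{1-1/d}+\lambda(n+m))$ expected time if $P$ and $G$ are $\lambda$-low-dense.
\end{enumerate}
In particular, these times are $\tilde O(cn+c^2|E|)$ and $\tilde O(\lambda^2((n|V|)^{1-1/d}+n+|V|))$, respectively.
\end{theorem}

The two lemmas of this section hold for every curve and graph. Let $N=n+|V|+m$ and $K=N^2$. Let $A$ be the set of vertices of $P$ and $G$. Let $U$ consist of the zero vector and the unit directions of the edges of $P$ and the oriented edges of $G$. Both sets have at most $2N$ points, and $1$ occurs as a distance in $U$.

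\begin{lemma}\label{lem:product}
If $r^*>0$, there are a distance $D$ between two points of $A$ and a distance $\theta$ between two points of $U$ such that $r^*/(2K)\le D\theta\le12Kr^*$.
\end{lemma}
\begin{proof}
\emph{Step 1: A short optimal walk.} Suppose that a walk visits a vertex twice while it is matched to one edge of $P$. We can delete the part in between and wait at the vertex instead. By Observation~\ref{obs:convex} the cost does not increase. So there is an optimal walk $\pi$ with at most $(n-1)|V|$ vertices, and $P$ and $\pi$ have at most $K$ vertices together.

\emph{Step 2: Equal speeds.} Parameterise both curves by arc length, and let each stay at its last vertex after it ends. Put $h(t)=\|P(t)-\pi(t)\|$ and $R=\max_th(t)$. Following~\cite{HWZ}, we show that
\begin{equation}\label{eq:R}
r^*\le R\le3Kr^*.
\end{equation}
The first inequality holds because this traversal is a matching. For the second, suppose that an optimal matching pairs $P(t)$ with $\pi(t')$. Cutting the two prefixes at the vertices of both curves gives at most $K$ pairs of matched segments. The lengths in each pair differ by at most $2r^*$, so $|t-t'|\le2Kr^*$. Hence $h(t)$ and $h(t')$ are at most $(2K+1)r^*$. This covers all times until both curves have ended, after which $h$ is constant.

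By~\eqref{eq:R}, it suffices to find a product $D\theta$ in $[R/(2K),4R]$.

\emph{Step 3: An interval on which the curves separate.} The times of the vertices of $P$ and $\pi$ cut the traversal into fewer than $K$ intervals. On each of them $P-\pi$ is affine, so $h$ attains $R$ at one of these times. If $h(0)\ge R/K$, take $D=h(0)$ and $\theta=1$. Otherwise $h$ increases by some $\Delta\ge R/K$ over one of the intervals $[s,s+\ell]$. Let $\varphi\le2$ be the distance between the two velocities on this interval, both of which lie in $U$. The vector $P-\pi$ changes by a vector of length $\ell\varphi$, so
\begin{equation}\label{eq:drift}
R/K\le\Delta\le\ell\varphi\le2R .
\end{equation}

\emph{Step 4: Replacing $\ell$ by a vertex distance.} Let $a$ and $b$ be vertices whose times are $s$ and $s+\ell$, and put $D=\|a-b\|$. We claim that
\[
|D-\ell|\le R\qquad\text{and}\qquad\Delta\le2D .
\]
If $a$ and $b$ belong to the same curve, then $D=\ell$ and $\Delta\le\ell\varphi\le2D$. Suppose that they belong to different curves. At time $s$ one curve is at $a$ and the other is at distance exactly $\ell$ from $b$, so $|D-\ell|\le h(s)\le R$. At time $s+\ell$ one curve is at $b$ and the other is within $\ell$ of $a$, so $h(s+\ell)\le\ell+D$. Thus $\Delta\le(\ell+D)-(\ell-D)=2D$, as claimed.

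In particular $D\ge R/(2K)$. If $D\le2R$, take $\theta=1$. Otherwise $|D-\ell|<D/2$, so $2\ell/3<D<2\ell$, and~\eqref{eq:drift} shows that $\theta=\varphi$ works.
\end{proof}

\begin{fact}[Frederickson and Johnson~\cite{FJ}]\label{fact:select}
Suppose that a matrix has at most $M$ rows and $M$ columns, that all rows and columns are sorted, and that each entry can be computed in constant time. Then the entry of any given rank can be found in $O(M)$ time.
\end{fact}

\begin{lemma}\label{lem:search}
Problem~\ref{prob:opt} can be solved with $O(\log(N/\eps))$ calls to a decider of accuracy $\eps/3$ and $O((N/\eps)\log^2(N/\eps))$ additional time.
\end{lemma}
\begin{proof}
\emph{Candidates.} We approximate distances by a folklore device. Sort $A$ in each coordinate, and let $X$ be the set of the $O(N)$ positive gaps between consecutive values. The $\ell_1$-distance between two points of $A$ is a sum of at most $2dN$ gaps, none of which exceeds their Euclidean distance. So every positive distance in $A$ lies in $[x,2dNx]$ for some $x\in X$. Define $Y$ from $U$ in the same way. If $r^*>0$, Lemma~\ref{lem:product} gives $x\in X$ and $y\in Y$ such that $xy$ is within a factor $\Lambda=8d^2N^4$ of $r^*$.

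Let $\beta=1+\eps/3$ and $J=\lceil\log_\beta\Lambda\rceil+2$. Sort $X$ and $\{y\beta^j:y\in Y,\ j\in\mathbb{Z},\ |j|\le J\}$, and let $Z$ be the implicit matrix of their products. It is sorted and has $O((N/\eps)\log N)$ rows and columns. If $r^*>0$, then $Z$ has an entry below $r^*/\beta$ and an entry $z^*\in[r^*,\beta r^*]$.

\emph{Search.} Call the decider on the smallest entry. A YES means that no entry is below $r^*/\beta$, so $r^*=0$ and we return $0$. After a NO we know that $r^*>0$, so the largest entry receives a YES. Binary search on the ranks using Fact~\ref{fact:select}, keeping a NO at the lower end and a YES at the upper end. This does not require the answers to be monotone.

The search ends with entries $z\le z'$ of consecutive ranks such that $z<r^*\le\beta z'$. Since $z^*>z$, we have $z'\le z^*\le\beta r^*$. We return $\beta z'$, which lies between $r^*$ and $\beta^2r^*\le(1+\eps)r^*$.
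\end{proof}

Theorem~\ref{thm:main} follows by applying Lemma~\ref{lem:search} to the deciders of Theorems~\ref{thm:packed} and~\ref{thm:dense}. Its last sentence uses $c,\lambda\ge1$ and $m\le\lambda|V|$.

\section{Concluding Remarks}
Deryckere et al.~\cite{DGRW} end with two questions. The first is whether the dependence on $c$ can be linear, and Theorem~\ref{thm:main}(a) shows that it can.

The second is whether low density of the curve alone is enough. By Lemma~\ref{lem:length}(b), the edges of a $\lambda$-low-dense curve that are shorter than $\rho$ contribute length $O(\rho\lambda^{1/d}n^{1-1/d})$ to a ball of radius $\rho$. The other edges contribute at most $2\rho\min\{\lambda,n\}$. So the curve is $O(\lambda^{1/d}n^{1-1/d})$-packed, and Theorem~\ref{thm:main}(a) handles an arbitrary graph in $\tilde O(n+\lambda^{1/d}n^{1-1/d}m)$ time. This is strongly subquadratic for fixed $\lambda$. We do not know whether it is optimal.

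\section{AI statement}
This paper was written by Claude, an AI model. Its proofs have not been refereed or formally verified.

\end{document}
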